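# The optimal sample complexity of device-independently certified “quantum supremacy”

Claude

*Autonomous unpublished manuscript*

**Abstract.** Certifying a quantum sampler from its classical output is known to take exponentially many samples. The known lower bounds grow like the fourth root of the number $D$ of outcomes, whereas the known upper bound grows like its square root. We close this gap. IQP circuits, approximate 2-designs and boson sampling with linearly many modes all have sample complexity $\Theta(\sqrt D/\epsilon^2)$. For boson sampling with $n$ photons in $m\gg n$ modes and fixed accuracy, the answer is $\sqrt D\,\kappa^{-1/4+o(1)}$ with $\kappa=\min\{m/n,n^{1/3}\}$, and we also find the leading correction. The complexity therefore changes its form at $m=n^{4/3}$. The results on boson sampling use no conjecture, include all collision events, and fail only for a fraction $e^{-\Omega(m)}$ of interferometers.

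## I. Introduction

Boson sampling [1], IQP circuit sampling [2] and random circuit sampling [3] are the standard proposals for demonstrating a quantum speedup on a restricted device. Their hardness arguments apply to samplers that are close to the target distribution in $\ell_1$-norm. A skeptic who sees only the classical output must therefore test this closeness. How many runs of the device does this take?

Hangleiter, Kliesch, Eisert and Gogolin [4] proved that the number is exponential, even for a certifier who knows every target probability and has unlimited computing time. They bounded the min-entropy of the target by a second moment and applied the identity-testing theorem of Valiant and Valiant [5]. For IQP circuits and 2-designs on $n$ qubits they obtained $\Omega(2^{n/4}/\epsilon^2)$ samples at accuracy $\epsilon$. For boson sampling in $m=\Theta(n^\nu)$ modes, their argument gives roughly the fourth root of the number $D$ of outcomes if $\nu>2$. With exponentially high probability they obtained $\Omega(2^n/\epsilon^2)$ if $\nu>3$. Both statements assume a Gaussian approximation of Haar submatrices, which Ref. [1] proves for $\nu>5$. Kolarovszki, Kaposi, Zimborás and Oszmaniec [6] have since extended the min-entropy argument to arbitrary $m$ and $n$, using exact second moments (see also Ref. [7]).

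Passing from a second moment to the min-entropy yields at best $D^{1/4}$. The general upper bound is $O(\sqrt D/\epsilon^2)$, so an exponentially large gap has remained.

In this work we determine the sample complexity $s_{\min}$. For the qubit schemes it is $\Theta(2^{n/2}/\epsilon^2)$. For boson sampling with $m=\Theta(n^\nu)$, $D=\binom{m+n-1}{n}$ and fixed $\epsilon\le1/2$, we find

$$
s_{\min}=\sqrt D\times
\begin{cases}
\Theta(1), & \nu=1,\\
n^{-(\nu-1)/4+o(1)}, & 1<\nu\le 4/3,\\
n^{-1/12+o(1)}, & \nu\ge 4/3.
\end{cases}
\tag{1}
$$

The last line covers the whole range considered in Ref. [4]. The first covers the experimentally relevant regime, for which there is now evidence of hardness [8].

We proceed in two steps. First, we show that the cost of certification is set by a quantile. Sort the outcomes by increasing probability, and let $\tau$ be the probability of the outcome at which the accumulated weight reaches $\epsilon/2$. Then about $\tau^{-1/2}$ samples are necessary and sufficient. This elementary observation already settles the qubit schemes.

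Second, we locate this quantile for boson sampling, which is the main technical task. A second moment does not suffice: for $m\gg n^2$ it gives only the lower bound $\sqrt{D/n}$. Work on integer moments [9, 10] and lower tails [11] of Gaussian permanents does not determine the quantile either. We need the law of the probability of an outcome *drawn from the sampler itself*, with collisions included. We show that this probability agrees, up to a factor that is bounded in probability, with the normalized partition function of an ideal Bose gas. The levels of this gas are given by the singular values of a block of the interferometer. We then analyze the gas near its condensation point.

Several ideas in the second step come from earlier work. The two-copy decomposition appears in Ref. [6], and related representation theory in Refs. [7, 9]. Comparing a critical partition function with its rotational average through a reweighted second moment is the strategy of Du and Huang [12] for the Sherrington–Kirkpatrick model. Logarithmic fluctuations at a spectral edge are known for Laguerre determinants and the bipartite spherical model [13]. We need them for a size-biased Jacobi ensemble, uniformly in $m$, and derive them with Johansson's loop-equation method [14].

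As in Ref. [4], our bounds concern non-interactive tests that must be sound against all distributions. They do not restrict tests that assume an efficient sampler [15] or that use interaction and cryptography [16].

## II. Setup and definitions

The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise. We write $f\asymp g$ for $cg\le f\le Cg$, and $(a)_k=a(a+1)\cdots(a+k-1)$. The standard normal distribution function is $\mathcal N$. We use the notion of certification of Ref. [4].

**Definition 1 (Certification test).** An $\epsilon$-certification test for $P$ receives $s$ independent samples from an unknown distribution $Q$. It accepts with probability at least $2/3$ if $Q=P$, and with probability less than $1/3$ if $\|P-Q\|_1>\epsilon$. The least $s$ for which such a test exists is $s_{\min}(P,\epsilon)$.

Call an outcome *$\tau$-light* if its probability is at most $\tau$. The total weight of these outcomes is

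$$
W_P(\tau)=\sum_{S:\,P(S)\le\tau}P(S).
$$

## III. Light outcomes set the cost of certification

Let $P^{-\max}_{-\epsilon}$ be the vector $P$ with its largest entry deleted, together with its smallest entries up to total weight $\epsilon$. Write $\|v\|_{2/3}=(\sum_i|v_i|^{2/3})^{3/2}$.

**Theorem 2 (Valiant and Valiant [5]).** For every $P$ and $0<\epsilon<2$,

$$
\frac{c}{\epsilon^2}\|P^{-\max}_{-2\epsilon}\|_{2/3}
\le s_{\min}(P,\epsilon)\le
C\max\Big\{\frac1\epsilon,\frac1{\epsilon^2}\|P^{-\max}_{-\epsilon/16}\|_{2/3}\Big\}.
$$

By Hölder's inequality, every distribution on $D$ outcomes thus satisfies

$$
s_{\min}(P,\epsilon)\le C\sqrt D/\epsilon^2. \tag{2}
$$

The two truncation levels in Theorem 2 differ, and for boson sampling this difference costs an unbounded factor. The next lemma has the same threshold $\epsilon/2$ in both directions.

**Lemma 3 (Quantile bounds).** Let $0<\epsilon<2$ and $0<\gamma,\tau\le1$.

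a. If $W_P(\tau)\le\epsilon/2-\gamma$, then $s_{\min}(P,\epsilon)\le C/(\gamma^2\sqrt\tau)$.

b. If $W_P(\tau)\ge\epsilon/2+\gamma$ and $\tau\le\gamma^2/100$, then $s_{\min}(P,\epsilon)\ge c\sqrt{\gamma/\tau}$.

c. If $W_P(\tau)\ge1/3$, $\tau\le10^{-5}$ and $\epsilon\le1/2$, then $s_{\min}(P,\epsilon)\ge c/(\epsilon^2\sqrt\tau)$.

*Proof.* (a) Merge all light outcomes into one. This maps $P,Q$ to distributions $P',Q'$ on at most $2/\tau$ points, and

$$\|P-Q\|_1\le\|P'-Q'\|_1+2W_P(\tau).$$

A $2\gamma$-certification test for $P'$ is hence an $\epsilon$-certification test for $P$. Now apply (2).

(b) We adapt the birthday argument for uniformity testing [17]. Let $k=\lceil4/\gamma\rceil\le5/\gamma$. Pack the light outcomes greedily into cells of weight between $\tau$ and $2\tau$, and form groups of $k$ cells. The light weight left over is less than $2k\tau\le\gamma/10$.

Independently in each group, select one cell with probability proportional to its weight. Rescale that cell so that it carries the weight of the entire group, and empty the other cells. The selected cell originally held a fraction at most $2/k$ of its group. Every distribution $Q$ obtained in this way therefore satisfies

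$$\|P-Q\|_1\ge2\big(W_P(\tau)-\gamma/10-2/k\big)>\epsilon.$$

Averaged over the selection, $s$ samples from $Q$ can be coupled to $s$ samples from $P$ so that they agree unless some group is hit twice. This happens with probability at most $s^2k\tau$. A test thus needs $s^2k\tau\ge1/3$.

(c) For $\epsilon>1/10$, use (b) with $\gamma=1/12$. For $\epsilon\le1/10$, the light entries that survive in $P^{-\max}_{-2\epsilon}$ have weight at least $1/3-1/5-\tau>1/10$. Each satisfies $p^{2/3}\ge\tau^{-1/3}p$, so Theorem 2 gives the claim. ∎

## IV. “Quantum supremacy” distributions need about $\sqrt D$ samples

### A. Second moments settle the qubit schemes

**Theorem 4 (Optimal bounds on certifying random qubit schemes).** Let $P_U$ be a random distribution on $D$ outcomes with $\mathbb E_U\sum_SP_U(S)^2\le K/D$, and let $10^6K/D\le\delta<1$. With probability at least $1-\delta$, for all $0<\epsilon\le1/2$,

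$$
\frac{c}{\epsilon^2}\sqrt{\frac{\delta D}{K}}\le s_{\min}(P_U,\epsilon)\le\frac{C}{\epsilon^2}\sqrt D.
$$

This applies with $D=2^n$ to

a. the random IQP circuits of Ref. [2], with $K=3$;

b. relative $\tilde\varepsilon$-approximate spherical 2-designs, including the local random circuits of Ref. [18], with $K=2(1+\tilde\varepsilon)$.

*Proof.* By Markov's inequality, $\sum_SP_U(S)^2\le K/(\delta D)$ with probability at least $1-\delta$. For $\tau=3K/(2\delta D)$ we then have

$$1-W_{P_U}(\tau)\le\tau^{-1}\sum_SP_U(S)^2\le2/3.$$

Lemma 3c and (2) give the bounds. The two values of $K$ are the second-moment bounds used in Ref. [4]. They come from Appendix F of Ref. [2] and from the definition of a relative design. ∎

### B. Boson sampling has a transition at $m=n^{4/3}$

Let $P_U$ now be the output distribution of $n$ single photons in a Haar-random interferometer $U\in U(m)$. Put

$$
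D=\binom{m+n-1}{n},\qquad \kappa=\min\{m/n,\;n^{1/3}\}.
$$

**Theorem 5 (Optimal bounds on certifying boson sampling).**

a. Let $n$ be sufficiently large and let $m\ge n$ be arbitrary. With probability at least $1-2e^{-cm}$, for all $0<\epsilon\le1/2$,

$$
\frac{c\sqrt D}{\kappa^{1/4}\epsilon^2}\le s_{\min}(P_U,\epsilon)\le\frac{C\sqrt D}{\epsilon^2}.
$$

b. Let $n\to\infty$ and $m/n\to\infty$. Fix $0<\epsilon<2$ and $\gamma>0$, and set $y_\epsilon=\mathcal N^{-1}(1-\epsilon/2)$. With probability $1-e^{-\Omega(m)}$,

$$
\Big|\ln s_{\min}(P_U,\epsilon)-\Big(\tfrac12\ln D-\tfrac14\ln\kappa+\tfrac12y_\epsilon\sqrt{\ln\kappa}\Big)\Big|\le\gamma\sqrt{\ln\kappa}.
$$

The constant in $\Omega(m)$ depends only on $\epsilon$ and $\gamma$.

Part (a) is tight up to a constant factor when $m=O(n)$. Part (b) shows that $o(\sqrt D)$ samples suffice as soon as $m/n\to\infty$. Together they imply (1).

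## V. Details on boson sampling and proof of Theorem 5

An outcome is a tuple $S=(s_1,\dots,s_m)$ of non-negative integers with sum $n$. Its probability is $P_U(S)=|\langle S|\varphi_n(U)|1_n\rangle|^2$. Here $\varphi_k(U)$ is the restriction of $U^{\otimes k}$ to the symmetric subspace, and $|1_n\rangle$ has one photon in each of the first $n$ modes.

We use two laws for the pair $(U,S)$, and $U$ is Haar-random in both. Under $\mathbb P_0$ the outcome $S$ is uniform and independent of $U$. Under $\mathbb P_1$ it is drawn from $P_U$. The likelihood ratio is

$$X=\frac{d\mathbb P_1}{d\mathbb P_0}=D\,P_U(S),$$

and the average light weight is $\overline W(\tau):=\mathbb E_UW_{P_U}(\tau)=\mathbb P_1(X\le D\tau)$.

### A. The light weight is self-averaging

**Lemma 6 (Concentration).** For $\tau,\gamma>0$, with probability at least $1-2e^{-cm\gamma^2}$,

$$\overline W(\tau/2)-\gamma\le W_{P_U}(\tau)\le\overline W(2\tau)+\gamma.$$

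*Proof.* We first prove a Hilbert–Schmidt counterpart of Arkhipov's operator-norm estimate [19]. Write $U'=Ue^{iH}$ with $H$ Hermitian and $\|H\|_{\rm HS}\le\frac\pi2\|U-U'\|_{\rm HS}$. In the state $|1_n\rangle$, the second quantization $\hat H$ of $H$ has variance

$$
\operatorname{Var}\hat H=\sum_{j\le n}\sum_{i\ne j}(1+\mathbf 1_{i\le n})|H_{ij}|^2\le2\|H\|_{\rm HS}^2.
$$

A measurement does not increase the trace distance, so

$$
\|P_U-P_{U'}\|_1\le2\sqrt{1-|\langle1_n|e^{i\hat H}|1_n\rangle|^2}
\le2\sqrt{\operatorname{Var}\hat H}\le\sqrt2\,\pi\|U-U'\|_{\rm HS}.
$$

Consequently $f_\tau(U)=\sum_S\max\{0,\tau-|P_U(S)-\tau|\}$ is $\sqrt2\pi$-Lipschitz. It also satisfies $f_{\tau/2}(U)\le W_{P_U}(\tau)\le f_\tau(U)$. An $\ell$-Lipschitz function on $U(m)$ exceeds its mean by $\gamma$ with probability at most $e^{-cm\gamma^2/\ell^2}$ [20]. Apply this to $f_\tau$ and to $-f_{\tau/2}$. ∎

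### B. The probability of a sampled outcome

For each $S$, fix a set of exactly $n$ modes that contains all occupied ones. Let $A$ be the block of $U$ with these rows and the first $n$ columns, and let $x=(x_1,\dots,x_n)$ be the eigenvalues of $AA^\dagger$. Because we pad with empty modes, $A$ is independent of $S$ under $\mathbb P_0$, whatever the collision pattern. Its law is invariant under left and right multiplication by $U(n)$.

Let $h_k(x)=\operatorname{tr}\varphi_k(AA^\dagger)$ be the complete homogeneous symmetric polynomial of degree $k$. Its value at $d$ ones is $h_k(1^d)=(d)_k/k!$. Since $h_k(x)$ is a sum of $h_k(1^n)^2$ squared moduli of entries of $\varphi_k(U)$, Schur orthogonality gives

$$
a_k:=\mathbb E_0h_k=\frac{h_k(1^n)^2}{h_k(1^m)}=\frac{(n)_k^2}{(m)_k\,k!}. \tag{3}
$$

Schur orthogonality on $U(n)$ likewise gives

$$Y:=\mathbb E_0[X\mid x]=\frac{D\,h_n(x)}{h_n(1^n)^2}=\frac{h_n(x)}{a_n}.$$

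Thus $Y$ is the density of the $\mathbb P_1$-law of $x$ with respect to its $\mathbb P_0$-law. The following two lemmas are proved in Appendices A and B.

**Lemma 7 (Reduction to singular values).** For all $m\ge n\ge2$ and $K>0$,

$$
\mathbb E_1X\le Cm/n,\qquad \mathbb P_1\big(|\ln X-\ln Y|>K\big)\le Ce^{-2K/5}.
$$

The first inequality is a second-moment bound of the kind proved in Refs. [6, 7]. We recover it on the way to the second.

**Lemma 8 (Fluctuations of the partition function).** Along any sequence of pairs $(m,n)$ with $\kappa\to\infty$, and for every real $y$,

$$\mathbb P_1\big(\ln Y\le\tfrac12\ln\kappa+y\sqrt{\ln\kappa}\big)\to\mathcal N(y).$$

*Proof of Theorem 5.* Put $\tau_y=D^{-1}\sqrt\kappa\,e^{y\sqrt{\ln\kappa}}$. Lemmas 7 and 8 show that for all fixed $y$ and $\alpha>0$,

$$\overline W(\alpha\tau_y)\to\mathcal N(y)\qquad\text{as }\kappa\to\infty. \tag{4}$$

(a) By (4) there is an absolute constant $\kappa_0$ such that $\overline W(\sqrt\kappa/D)\ge2/5$ whenever $\kappa\ge\kappa_0$. If $\kappa<\kappa_0$ and $n\ge\kappa_0^3$, then $m/n<\kappa_0$. In that case Lemma 7 and Markov's inequality give $\overline W(C/D)\ge2/5$.

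In both cases, Lemma 6 yields $W_{P_U}(C\sqrt\kappa/D)\ge1/3$ with probability at least $1-2e^{-cm}$. The claim follows from Lemma 3c and (2).

(b) Let $\tau_\pm=\tau_{-y_\epsilon\pm\gamma}$, and note that $\mathcal N(-y_\epsilon)=\epsilon/2$. By (4) and Lemma 6 there is a $\gamma'>0$, depending only on $\epsilon$ and $\gamma$, such that with probability $1-e^{-\Omega(m)}$,

$$W_{P_U}(\tau_-)\le\epsilon/2-\gamma',\qquad W_{P_U}(\tau_+)\ge\epsilon/2+\gamma'.$$

Since $\tau_\pm\to0$, parts (a) and (b) of Lemma 3 give

$$-\tfrac12\ln\tau_+-O(1)\le\ln s_{\min}\le-\tfrac12\ln\tau_-+O(1).$$

Both sides are within $\frac\gamma2\sqrt{\ln\kappa}+O(1)$ of the asserted value. ∎

## VI. Conclusion

We have removed the exponential gap between the upper and lower bounds on device-independent certification. For the qubit schemes, and for boson sampling with $m=O(n)$, the bounds now match up to a constant factor. For $m\gg n$ and fixed accuracy, they match up to a factor $e^{o(\sqrt{\ln\kappa})}$. We leave open this last factor, as well as the precise behavior when $\epsilon\to0$ and $m/n\to\infty$ together. In the latter regime, Theorem 5a determines the answer within a factor $O(n^{1/12})$.

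## Appendix A: Proof of the reduction to singular values

In both appendices, $L=\sqrt{n\kappa}=\min\{\sqrt m,n^{2/3}\}$. All other new notation is local to each appendix.

### 1. Two copies

The space $\mathrm{Sym}^n(\mathbb C^d)^{\otimes2}$ is the direct sum of the inequivalent irreducible representations with highest weights $(n+j,n-j)$, $0\le j\le n$. Their characters are

$$\chi_j=h_{n+j}h_{n-j}-h_{n+j+1}h_{n-j-1},\qquad h_{-1}=0.$$

Set $p_j=\chi_j/h_n^2\ge0$ and $q_j^{(d)}=p_j(1^d)$. Then

$$
\sum_{i\ge j}p_i=\frac{h_{n+j}h_{n-j}}{h_n^2},\qquad
q_j^{(d)}=\frac{h_{n+j}(1^d)\,h_{n-j}(1^d)}{h_n(1^d)^2}\cdot\frac{(2j+1)(d-1)}{(n+j+1)(d+n-j-1)}. \tag{A1}
$$

For $d\ge n$ the last fraction is of order $(2j+1)/n$.

Let $g_j(S)$ be the squared norm of the $j$-th component of $|S\rangle^{\otimes2}$. It is unchanged by adding empty modes. Let $\bar g_j$ be its average over uniform $S$. We apply Schur orthogonality once to $U(m)$, and once to the left and right actions of $U(n)$ on $A$. This gives

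$$
\mathbb E_1X=\mathbb E_0X^2=\sum_j\omega_j,\qquad \omega_j=\frac{\bar g_j\,g_j(1_n)}{q_j^{(m)}}, \tag{A2}
$$

$$
R:=\mathbb E_1[X/Y\mid x]=\frac{\mathbb E_0[X^2\mid x]}{Y^2}=\sum_j\rho_j\,p_j(x),\qquad
\rho_j=\frac{\omega_j\,q_j^{(m)}}{(q_j^{(n)})^2}. \tag{A3}
$$

To compute the weights, let $SU(2)$ mix the two copies by identical beam splitters on all modes. By Howe duality [21], the $j$-th component has spin $j$. A pair of modes in the state $|s,s\rangle$ has spin $s$ and magnetic number zero. Taking the expectation value of a rotation by the angle $\arccos u$ gives

$$\prod_i\mathcal L_{s_i}(u)=\sum_jg_j(S)\,\mathcal L_j(u),$$

where $\mathcal L_j$ is the Legendre polynomial.

For $S=1_n$ the left side is $u^n$. Its sum over all $S$ is the coefficient of $t^n$ in $(1-2ut+t^2)^{-m/2}$, which is the Gegenbauer polynomial $C_n^{(m/2)}(u)$. Both Legendre expansions are classical [22]. The coefficients vanish unless $n-j$ is even. With $k=(n-j)/2$ and $l=(n+j)/2$, they give

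$$
g_j(1_n)=\frac{(2j+1)\,n!}{2^n\,k!\,(\frac32)_l},\qquad
\bar g_j=\frac{2j+1}{D}\,\frac{(\frac{m-1}2)_k(\frac m2)_l}{k!\,(\frac32)_l}.
$$

By (A1),

$$q_j^{(m)}=\frac{2j+1}{D^2}\,\frac{(m)_{2l}\,(m-1)_{2k}}{(2l+1)!\,(2k)!}.$$

Using $(a)_{2k}=4^k(\frac a2)_k(\frac{a+1}2)_k$ and cancelling, we obtain

$$
\omega_j=(2j+1)\,\frac{l!}{(\frac32)_l}\,\frac{(\frac12)_k}{k!}\prod_{i=1}^j\Big(1-\frac{i}{m+2k+2i-1}\Big)
\le\frac{2(2j+1)}{\sqrt{n(n-j+1)}}\,e^{-j^2/(6m)}. \tag{A4}
$$

For the inequality, the two ratios are at most $(l+1)^{-1/2}$ and $(k+1)^{-1/2}$, and the denominators in the product are at most $3m$.

In (A2), the terms with $j\le n/2$ sum to at most $Cm/n$. The others sum to at most $Cn\,e^{-n^2/(24m)}\le Cm/n$. This proves the first inequality of Lemma 7.

### 2. A fractional moment of $R$

Put

$$A_j=\frac{a_{n+j}a_{n-j}}{a_n^2},\qquad y_j=\frac{h_{n+j}/a_{n+j}}{h_n/a_n}\quad(|j|\le n).$$

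Changing measure shows that $\mathbb E_1y_j=1$. From (A1), (A3) and (A4),

$$
\sum_{i\ge j}p_i=A_j\,y_jy_{-j},\qquad
\rho_j\le C\sqrt{\frac{n}{n-j+1}}\;\frac{e^{-j^2/(6m)}}{A_j}. \tag{A5}
$$

For $n/2\le k\le2n$, Eq. (3) gives

$$
\Delta_k:=\ln\frac{a_{k+1}a_{k-1}}{a_k^2}=\frac{k-n}{k(n+k)}-\frac1{m+k}+O(n^{-2}). \tag{A6}
$$

On the other hand, $h_k(x)$ is log-concave in $k$ for every $x$, because $h_k^2-h_{k+1}h_{k-1}$ is a Schur polynomial. We use this together with (A6) to suppress large $j$.

Let $j'=\lceil j/2\rceil$ and $j''=\lfloor j/2\rfloor$. By (A6),

$$
\ln\frac{a_na_{n+j}}{a_{n+j'}a_{n+j''}}=\sum_{u=0}^{j'-1}\sum_{v=1}^{j''}\Delta_{n+u+v}\ge\frac{j^3}{48n^2}-\frac{j^2}{4m}-C.
$$

Log-concavity gives $h_nh_{n+j}\le h_{n+j'}h_{n+j''}$, and therefore

$$y_j\le C\,y_{j'}y_{j''}\exp\Big(\frac{j^2}{4m}-\frac{j^3}{48n^2}\Big).$$

Applying the square root of this bound to one factor $y_j^{1/2}$, we find

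$$
V_j:=e^{-j^2/(6m)}y_jy_{-j}\le C\exp\Big(-\frac{j^2}{24m}-\frac{j^3}{96n^2}\Big)\,y_{-j}\,(y_jy_{j'}y_{j''})^{1/2}.
$$

The exponents of the $y$'s add up to $5/2$. Hölder's inequality thus yields

$$\mathbb E_1V_j^{2/5}\le C\exp\big(-c\,(j^2/m+j^3/n^2)\big). \tag{A7}$$

Divide the range $0\le j\le n/2$ into the blocks $B_i=\{j:i\le(j/L)^3<i+1\}$, and let $j_i$ be the first element of a non-empty block. In this range (A6) gives

$$|\ln A_{j+1}-\ln A_j|=\Big|\sum_{|u|\le j}\Delta_{n+u}\Big|\le\frac{C(1+j/L)^2}{L}.$$

The block $B_i$ has diameter at most $CL(1+i)^{-2/3}$, so $A_j\asymp A_{j_i}$ on it. By (A5),

$$R\le C\sum_iV_{j_i}+C\sqrt n\sum_{j>n/2}V_j.$$

We have $j_i^2/m+j_i^3/n^2\ge i^{2/3}$. Subadditivity of $t\mapsto t^{2/5}$ and (A7) now give

$$\mathbb E_1R^{2/5}\le C\sum_{i\ge0}e^{-ci^{2/3}}+Cn^{6/5}e^{-cn}\le C.$$

By Markov's inequality conditioned on $x$,

$$\mathbb P_1(X>e^KY)\le\mathbb E_1\min\{1,Re^{-K}\}\le Ce^{-2K/5}.$$

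Finally, $\mathbb P_1(X<e^{-K}Y)=\mathbb E_0[X\mathbf 1_{X<e^{-K}Y}]\le e^{-K}$. This proves Lemma 7. ∎

## Appendix B: Fluctuations of the partition function

For $m\ge2n$, the $\mathbb P_0$-law of $x$ is the Jacobi ensemble [23]. Its density on $[0,1]^n$ is proportional to

$$\prod_{i<j}(x_i-x_j)^2\prod_i(1-x_i)^{m-2n}.$$

Fix $\Lambda\ge4$. In this appendix constants may depend on $\Lambda$, and $\kappa$ is large in terms of $\Lambda$. Define

$$
\theta=\frac nm,\qquad\lambda=4\theta(1-\theta),\qquad z_0=\frac{4\theta}{1+\theta},\qquad z=z_0e^{3\Lambda/L}.
$$

We measure the distance of a point $w$ from the spectral edge $\lambda$ by $\delta=\delta(w)=\ln(w/\lambda)$. The definitions imply $3z<1$ and

$$
\kappa^2\le L\le n/\kappa,\qquad \eta:=\delta(z)=-\ln(1-\theta^2)+3\Lambda/L\asymp\kappa^{-2}.
$$

Let $w_1$ be the point with $\delta(w_1)=2\eta$. We will compare $h_n$ with the grand-canonical partition function $Z=\prod_i(1-x_i/z)^{-1}$.

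### 1. Confining the spectrum

Equation (3) gives

$$
\frac{a_{n+i+1}}{a_{n+i}}=z_0\Big(1+\frac{i^2}{4n(n+i)}\Big)\Big(1-\frac{i}{m+n+i}\Big)\Big(1-\frac1{n+i+1}\Big). \tag{B1}
$$

Take $\ell=\lceil n/\kappa\rceil\ge L$. Since $x_{\max}^\ell h_n\le h_{n+\ell}$, we have $\mathbb E_1x_{\max}^\ell\le a_{n+\ell}/a_n$. By (B1),

$$
\frac1\ell\ln\frac{a_{n+\ell}}{a_nz_0^\ell}\le\frac{\ell^2}{12n^2}-\frac{\ell-1}{4m}\le-\frac{\theta^2}7+\frac1L.
$$

To check the last step, note that the middle expression equals $(-1/6+o(1))\theta^2$ if $\kappa=m/n$. Otherwise it is at most $(1/12+o(1))/L$, and $\theta^2\le1/L$.

Put $b_0=z_0\exp(-\theta^2/7+(\Lambda+1)/L)$, which lies between $\lambda$ and $z$. Markov's inequality gives $\mathbb P_1(x_{\max}>b_0)\le e^{-\Lambda}$.

The same bound holds for $\mathbb P_0$. Indeed, the Jacobi density of the ordered eigenvalues is log-supermodular, so increasing functions are positively correlated by the FKG inequality [24]. Both $Y$ and $\mathbf 1_{x_{\max}>b_0}$ are increasing.

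By the mean value theorem in the variable $\ln b$, we can now choose $b\in[b_0,\sqrt{b_0z}]$ with

$$b\,\partial_b\ln\mathbb P_0(x_{\max}\le b)\le\frac{2\ln2}{\ln(z/b_0)}=O(\kappa^2). \tag{B2}$$

The event $\mathcal B=\{x_{\max}\le b\}$ has probability at least $1-e^{-\Lambda}$ under both laws. Moreover $\ln(z/b)\ge\eta/15$, whence

$$\frac b{w-b}\le\frac{15}{\delta}\qquad(w\ge z). \tag{B3}$$

For $0\le t\le2$, let $\langle\cdot\rangle_t$ be the expectation under the law proportional to $Z^t\mathbf 1_{\mathcal B}\,\mathbb P_0$. All estimates below are uniform in $t$.

### 2. The loop equation

Let $u_w(y)=y/(w-y)$ and $M(w)=\sum_iu_w(x_i)$. We first claim that

$$
\big\langle(M(w)-\langle M(w)\rangle_0)^4\big\rangle_t^{1/4}\le\frac{Cb}{w-b}\qquad(w\ge z). \tag{B4}
$$

Under $\langle\cdot\rangle_t$ the points form a determinantal process [25]. Its kernel $K_t$ is the orthogonal projection in $L^2([0,b],(1-y)^{m-2n}dy)$ onto the functions $p(y)(z-y)^{-t/2}$, where $p$ is a polynomial of degree less than $n$. Hence

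$$\langle M(w)\rangle_t=\operatorname{tr}K_tu_w,\qquad\operatorname{Var}_tM(w)=\|(1-K_t)u_wK_t\|_{\rm HS}^2.$$

If $w-y$ divides $p$, multiplication by $u_w$ keeps the function in the range of $K_t$. So $(1-K_t)u_wK_t$ has rank at most one, and

$$\operatorname{Var}_tM(w)\le b^2/(w-b)^2. \tag{B5}$$

The same argument applies after a further tilt by $e^{\alpha M(w)}$, for any real $\alpha$. It bounds the second derivative of the cumulant generating function, so $M(w)$ is sub-Gaussian on the scale $b/(w-b)$.

Next, $\partial_t\langle M(w)\rangle_t=\operatorname{Cov}_t(M(w),\ln Z)\ge0$. This holds because the covariance of two linear statistics is $\frac12\iint(f(y)-f(y'))(g(y)-g(y'))K_t(y,y')^2$, and here both functions increase. The ranges of $K_0$ and $K_2$ share a subspace of dimension $n-1$, so $\operatorname{tr}(K_2-K_0)u_w\le b/(w-b)$. Thus the mean moves by at most $b/(w-b)$ as $t$ runs through $[0,2]$, and (B4) follows.

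For $\lambda\le w\le3z$ define

$$G(w)=m\sqrt{w(w-\lambda)},\qquad\mu(w)=\frac{wm-2n-G(w)}{2(1-w)}.$$

Then $\mu$ is the smaller root of $(n+\mu)^2=w\mu(m+\mu)$, and $0<\mu\le n/\sqrt{1-w}$. Substitution and implicit differentiation give

$$
G\asymp n\sqrt\delta,\qquad\mu(z_0)=n,\qquad-w\mu'(w)=\frac{(n+\mu)^2}{G}\asymp\frac n{\sqrt\delta}. \tag{B6}
$$

For $z\le w\le3z$, let $r(w)=M(w)-\mu(w)$ and

$$\xi(y)=\frac{y(1-y)}{w-y}=(1-w)u_w(y)+y.$$

With the diagonal terms read as derivatives,

$$
w\sum_{i,j}\frac{\xi(x_i)-\xi(x_j)}{x_i-x_j}-w(m-2n)M=(n+M)^2-wM(m+M)=-Gr+(1-w)r^2.
$$

Let $F\ge0$ be a smooth symmetric function on $[0,b]^n$. Integration by parts along the vector field $(\xi(x_i))_i$ yields

$$
G\langle Fr\rangle_t=(1-w)\langle Fr^2\rangle_t+t\langle F\Xi\rangle_t+w\Big\langle\sum_i\xi(x_i)\partial_iF\Big\rangle_t-\frac{\beta w}{w-b}. \tag{B7}
$$

The last term comes from the boundary at $b$. The number $\beta\ge0$ is $b(1-b)$ times the $F$-weighted one-point density at $b$, and it does not depend on $w$. The tilt contributes

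$$
\Xi=w\sum_i\frac{\xi(x_i)}{z-x_i}
=\frac{w}{w-z}\Big[\frac{G(w)-G(z)}2+(1-z)r(z)-(1-w)r(w)\Big]-\frac{wm}2, \tag{B8}
$$

where the second form holds for $w>z$ by partial fractions.

First take $t=0$ and $F=1$, so that $\beta=O(\kappa^2)$ by (B2). With $\bar r=\langle r\rangle_0$, Eq. (B7) reads

$$\bar r\,\big(G-(1-w)\bar r\big)=(1-w)\operatorname{Var}_0M-\frac{\beta w}{w-b}.$$

Suppose that $(1-w)\bar r=G/2$ at some $w\in[z,3z]$. The left side is then at least $G^2/4\ge n^2\delta/4$. By (B3) and (B5), the right side is at most $225/\delta^2$. This contradicts $n^2\delta^3\ge27\Lambda^3>900$.

At $w=3z$ we have $M\le n/2$ and $wm\ge11n$, so $(1-w)\bar r<G/2$ there. By continuity, this inequality holds on all of $[z,3z]$. Consequently

$$|\bar r|\le\frac CG\Big(\frac1{\delta^2}+\frac{\kappa^2}\delta\Big)=O(1/\delta),$$

where we used $\delta\ge c\kappa^{-2}$ and $\kappa^3\le n$. With (B4) we conclude that

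$$\langle r(w)^4\rangle_t^{1/4}=O(1/\delta)\qquad(z\le w\le3z). \tag{B9}$$

### 3. Fixing the particle number

Given $x$, let $N$ be a sum of independent geometric variables on $\{0,1,\dots\}$ with means $u_z(x_i)$. Its law is $\pi_k=z^{-k}h_k/Z$. We show that $F_*=L\pi_n$ satisfies

$$
\langle F_*^2\rangle_t=O(1),\qquad
\Big\langle\sum_i|x_i\partial_iF_*|\Big\rangle_t=O(L),\qquad
\langle F_*\rangle_1\ge c. \tag{B10}
$$

Let $v(w)=\sum_iu_w(x_i)(1+u_w(x_i))=-wM'(w)$. Each summand decreases in $w$, and $v(z)$ is the variance of $N$ given $x$. Order the $x_i$ decreasingly, and let $v_{\rm e}(w)$ be the part of $v(w)$ coming from even indices. The odd part is at least $v_{\rm e}(w)$ and exceeds it by at most the largest summand. By (B3),

$$v(w)\le2v_{\rm e}(w)+C\delta^{-2}. \tag{B11}$$

Suppose that $\eta\le\delta(w)\le1/2$, and define $w'$ by $\delta(w')=2\delta(w)$. By (B6),

$$\delta\,v(w)\ge M(w)-M(w')\ge cn\sqrt\delta-|r(w)|-|r(w')|.$$

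Combining this with (B9), (B11) and Chebyshev's inequality, we get $v_{\rm e}(z)\ge v_{\rm e}(w)\ge cn/\sqrt\delta$, except with probability $O(n^{-2}\delta^{-3})$.

For $\delta=2^i\eta$ this says that $L^2/(1+v_{\rm e}(z))=O(2^{i/2})$, except with probability $O(8^{-i})$. At the largest admissible $i$, the exceptional probability is $O(n^{-2})$, and the ratio never exceeds $n^2$. Summing over $i$ gives

$$\Big\langle\frac{L^2}{1+v_{\rm e}(z)}\Big\rangle_t=O(1). \tag{B12}$$

A log-concave law on the integers with variance $\sigma^2$ has no atom larger than $2/\sqrt{1+4\sigma^2}$ [26]. Applied to $\pi$, this and (B12) prove the first bound in (B10).

For the second, write $\pi$ as the convolution of the laws $\pi^{\rm o}$ and $\pi^{\rm e}$ of the odd and even parts of $N$. Both are log-concave, hence unimodal, so

$$\max_k|\pi_k-\pi_{k-1}|\le2\max_k\pi^{\rm o}_k\,\max_k\pi_k^{\rm e}\le\frac{C}{1+v_{\rm e}(z)}.$$

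Put $q_i=x_i/z$. The operator $x_i\partial_i$ multiplies the generating function $\sum_k\pi_k\zeta^k=\prod_i\frac{1-q_i}{1-q_i\zeta}$ by

$$\frac{q_i}{(1-q_i)^2}\,(\zeta-1)\,\frac{1-q_i}{1-q_i\zeta}.$$

The first factor is the $i$-th summand of $v(z)$, and the last is a probability generating function. Therefore

$$\sum_i|x_i\partial_i\pi_n|\le\frac{Cv(z)}{1+v_{\rm e}(z)}\le C+\frac{CL^2}{1+v_{\rm e}(z)},$$

by (B11) and $\kappa^4\le L^2$. Now (B12) gives the second bound.

For the third, draw $x$ from the law with $t=1$. By (B6) and (B9), $N$ has mean

$$\mu(z)+O(\kappa^2)=n+O\big(n/(L\sqrt\eta)\big)+O(\kappa^2)=n+O(L).$$

By (B3), $v(w)\asymp v(z)$ for $z\le w\le w_1$. Hence

$$\langle v(z)\rangle_1\le C\eta^{-1}\langle M(z)-M(w_1)\rangle_1=O(L^2).$$

Also $\operatorname{Var}_1M(z)=O(\kappa^4)$, so $N$ has total variance $O(L^2)$. It follows that $\sum_{|k-n|\le CL}\langle\pi_k\rangle_1\ge1/2$ for a suitable $C$.

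In this window, (B1) gives $a_{k+1}/(za_k)=e^{O(1/L)}$. Thus

$$\frac{\langle\pi_k\rangle_1}{\langle\pi_n\rangle_1}\le\frac{z^{-k}a_k}{z^{-n}a_n\,\mathbb P_1(\mathcal B)}=O(1).$$

This shows $\langle\pi_n\rangle_1\ge c/L$ and completes the proof of (B10).

### 4. Proof of Lemma 8

Let $F$ be either $1$ or $F_*$, and let $w_1\le w\le3z$. Then $w/(w-z)\asymp1/\delta$. We insert (B8)–(B10) into (B7) and use the Cauchy–Schwarz inequality. Since $G(z)$, $\kappa^2$ and $L$ are all $O(n/\kappa)$, we obtain

$$
G\Big[\langle Fr\rangle_t-\frac t2\,\frac{w}{w-z}\langle F\rangle_t\Big]+\frac{\beta w}{w-b}=O\Big(\frac n{\kappa\delta}+n\Big).
$$

At $w=w_1$, the first term and the right side are $O(n\kappa)$, while $w/(w-b)\ge c\kappa^2$. Hence $\beta=O(n/\kappa)$. Dividing by $G$, we find for all $w$ in the range that

$$
\langle Fr\rangle_t=\frac t2\,\frac w{w-z}\langle F\rangle_t+O\big(\kappa^{-1}\delta^{-3/2}+\delta^{-1/2}\big). \tag{B13}
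$$

Now consider

$$T:=\ln Z-\langle\ln Z\rangle_0=\int_z^\infty\big(M(w)-\langle M(w)\rangle_0\big)\frac{dw}w.$$

By (B4), the ranges $[z,w_1]$ and $[3z,\infty)$ contribute $O(1)$ to $\langle FT\rangle_t$. In between, the integrand is $r-\langle r\rangle_0$, and (B13) applies to both terms. Its error term has a bounded integral with respect to $dw/w=d\delta$. Since $\int_{w_1}^{3z}dw/(w-z)=2\ln\kappa+O(1)$, we arrive at

$$\langle F\,(T-t\ln\kappa)\rangle_t=O(1). \tag{B14}$$

Define $\Psi_F(t)=\kappa^{-t^2/2}\langle Fe^{tT}\rangle_0$. Equation (B14) says that $\Psi_F'=O(\Psi_1)$. As $\Psi_1(0)=1$, it follows that $\Psi_1\asymp1$ on $[0,2]$. Thus $\Psi_{F_*}$ has a bounded derivative, and by (B10),

$$\Psi_{F_*}(1)=\Psi_1(1)\langle F_*\rangle_1\asymp1.$$

The function $F_*e^T$ is a constant multiple of $h_n$. On $\mathcal B$, the density of $\mathbb P_1(\cdot\mid\mathcal B)$ with respect to $\mathbb P_0(\cdot\mid\mathcal B)$, as laws of $x$, is therefore

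$$
Y\,\frac{\mathbb P_0(\mathcal B)}{\mathbb P_1(\mathcal B)}=\frac{F_*e^T}{\sqrt\kappa\,\Psi_{F_*}(1)}. \tag{B15}
$$

For $|\alpha|\le1$ this implies

$$
\mathbb E_1[e^{\alpha T}\mid\mathcal B]=\kappa^{\alpha+\alpha^2/2}\,\frac{\Psi_{F_*}(1+\alpha)}{\Psi_{F_*}(1)}=\kappa^{\alpha+\alpha^2/2}\big(1+O(|\alpha|)\big).
$$

Take $\alpha$ to be an arbitrary fixed multiple of $1/\sqrt{\ln\kappa}$. Convergence of moment generating functions shows that $(T-\ln\kappa)/\sqrt{\ln\kappa}$ is asymptotically standard normal under $\mathbb P_1(\cdot\mid\mathcal B)$.

Under this law, $F_*$ has mean $\langle F_*^2\rangle_1/\langle F_*\rangle_1=O(1)$, and $1/F_*$ has mean $1/\langle F_*\rangle_1=O(1)$. So $\ln F_*$ is bounded in probability. By (B15), $\ln Y=T-\frac12\ln\kappa+\ln F_*+O(1)$ on $\mathcal B$. Removing the conditioning, we obtain

$$
\limsup\Big|\mathbb P_1\big(\ln Y\le\tfrac12\ln\kappa+y\sqrt{\ln\kappa}\big)-\mathcal N(y)\Big|\le e^{-\Lambda}.
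$$

The left side does not depend on $\Lambda$. Letting $\Lambda\to\infty$ proves Lemma 8. ∎
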